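\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}

\title{Toroidal Orbifold Quotients via Cellular Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a cyclic group of prime order, acting on a torus $X$ through an
integral representation. Adem, Duman and G\'omez determined the groups
$H^{*}(X/G;\Z)$ by a spectral sequence calculation. We give a short proof of
their theorem, for every prime and every representation. A transfer argument
reduces the problem to products of three standard tori. Their cellular chain
complexes split explicitly into truncated free resolutions of $\Z$ and an
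induced part, and the torsion is then read off from the homology of $G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $G=\Z/p$, and let $L$ be a $\Z G$-lattice, that is, a
$\Z G$-module which is free of finite rank over $\Z$. Then $G$ acts on the
torus $X_{L}=(L\otimes\R)/L$. The integral cohomology of the orbit space
$X_{L}/G$ was computed by Adem, Duman and G\'omez \cite{ADG}. Our purpose is
to derive their answer directly from cellular chains.

\medskip

By the theorem of Diederichsen and Reiner (see \cite[\S 74]{CR}), $L$ is a
direct sum of $r$ nonzero ideals of the cyclotomic ring $\Z[\zeta_{p}]$, of
$s$ projective modules of $\Z$-rank $p$, and of $t$ copies of the trivial
module $\Z$. The triple $(r,s,t)$ is called the type of $L$. The augmentation
ideal $IG$ has type $(1,0,0)$. Since $\Z_{(p)}[\zeta_{p}]$ is a principal
ideal domain and $\Z_{(p)}G$ is a local ring, there is an isomorphism of
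$G$-modules
\begin{equation}\label{local}
L\otimes\Z_{(p)}\cong(IG^{r}\oplus\Z G^{s}\oplus\Z^{t})\otimes\Z_{(p)}.
\end{equation}
To state the result we use power series in $x$ over the ring
$\Z[\alpha]/(\alpha^{2}-1)$. Put $\epsilon_{p}=\alpha^{p-1}$, which is
$\alpha$ for $p=2$ and $1$ otherwise.

\begin{theorem}[{\cite[Theorem 1]{ADG}}]\label{main}
Let $L$ be a $\Z G$-lattice of rank $n$ and type $(r,s,t)$. Set
\begin{align*}
F_{L}(x)&=\left(\frac{1-(\alpha x)^{p}}{1-\alpha x}\right)^{r}
(1+\epsilon_{p}x^{p})^{s}(1+x)^{t},\\
T_{L}(x)&=\frac{x}{1-x^{2}}\Big[p^{r}x^{2}(1+x)^{s+t}+(1-x^{2})(1+x)^{t}
-(1+\alpha x)F_{L}(x)\Big],
\end{align*}
and define integers $f_{k},g_{k},\beta_{k},\gamma_{k}$ by
\[
F_{L}(x)=\sum_{k\ge0}(f_{k}+g_{k}\alpha)x^{k},\qquad
T_{L}(x)=\sum_{k\ge0}(\beta_{k}+\gamma_{k}\alpha)x^{k}.
\]
Then for all $k\ge 0$
\[
H^{k}(X_{L}/G;\Z)\cong\Z^{\alpha_{k}}\oplus(\Z/p)^{\beta_{k}},\qquad
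\alpha_{k}=\frac1p\left[\binom nk+(p-1)(f_{k}-g_{k})\right].
\]
\end{theorem}

\medskip

The space $X_{L}/G$ is a model for $\underline{B}\Gamma$, the classifying
space for the family of finite subgroups of $\Gamma=L\rtimes G$, and earlier
calculations approach it through the cohomology of $\Gamma$. The proof in
\cite{ADG} starts from the collapse theorem of Adem, Ge, Pan and Petrosyan
\cite{AGPP} and from the description of the exterior powers of $L$ by Charlap
and Vasquez \cite{CV}. It then determines the differentials and extensions in
the Serre spectral sequence for the equivariant cohomology of
$(X_{L},X_{L}^{G})$, and finally passes from relative to absolute groups. This
is the only earlier proof of the full theorem known to us. The case $s=t=0$,
where the fixed points are isolated, was obtained independently by Davis and
L\"uck \cite[Theorem 1.7]{DL}, using Tate cohomology and the multiplicative
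structure of the Hochschild--Serre spectral sequence. Further results for
isolated fixed points appear in \cite{LL} and \cite{Menet}.

\medskip

The proof below uses none of these results, and no spectral sequence or
equivariant cohomology. Besides (\ref{local}) it needs only cellular homology,
the transfer, and the groups $H_{*}(G;\Z)$. The main point is
Lemma \ref{IG}: the torus $X_{IG}$ has a cubical cell structure whose chain
complex, after one change of variable, is a direct sum of truncated free
resolutions of $\Z$. Tensor products of such complexes are again of this kind,
so all types can be treated at once.

Several ingredients are borrowed. The cubical cell structure comes from the
well-known stepped surface, which for $p=3$ projects to a tiling of the plane
by rhombi (see \cite{ABFJ,LMN}). It is also the decomposition of a tropical
Jacobian into parallelotopes given in \cite{ABKS}, for the graph with two
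vertices joined by $p$ edges. We have not seen its chain complex used for the
present problem. Dimension shifting through the free modules
$\wedge^{j}\Z G$, and the use of the transfer to bound the exponent of the
torsion, both occur in \cite[\S 1]{DL}. Lemma \ref{ZG} is a chain-level form
of the classical stable splitting of a product. Splittings of this sort were
applied to $\Z/2$-actions on tori in \cite{BJS} and \cite{ACG}, and the
homology of cyclic products in general is treated by Swan \cite{Swan}.

\section{Preliminaries}

Coefficients are in $\Z$ unless indicated. Tensor products are taken over $\Z$
and carry the diagonal action. For a finite group $K$, a \emph{$K$-complex} is
a finite CW-complex $X$ on which $K$ acts by permuting the cells, in such a way
that an element which preserves a cell fixes it pointwise. The cellular chains
of $X/K$ are then the coinvariants $C_{*}(X)_{K}$, and its cochains are the
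invariants $C^{*}(X)^{K}$. A product of $K$-complexes is a $K$-complex, with
$C_{*}(X\times X')\cong C_{*}(X)\otimes C_{*}(X')$. Every closed manifold with
a smooth $K$-action admits the structure of a $K$-complex \cite{Illman}.

We first recall the standard transfer argument (compare \cite[III.2]{Bredon}).

\begin{lemma}\label{transfer}
Let $X$ be a $K$-complex and $K'\subset K$ a subgroup. The kernel of
$H^{*}(X/K)\to H^{*}(X/K')$ is annihilated by $[K:K']$. Moreover
$H^{*}(X/K;\Q)\cong H^{*}(X;\Q)^{K}$.
\end{lemma}
\Proof
Summing over coset representatives gives a cochain map
$C^{*}(X)^{K'}\to C^{*}(X)^{K}$ whose restriction to $C^{*}(X)^{K}$ is
multiplication by $[K:K']$. The second statement holds because taking
invariants is exact over $\Q$.
\qed

\begin{corollary}\label{reduction}
With $\alpha_{k}$ as in Theorem \ref{main},
\[
H^{k}(X_{L}/G)\cong\Z^{\alpha_{k}}\oplus(\Z/p)^{b_{k}(L)}
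\]
for an integer $b_{k}(L)$ that depends only on $k$ and the type of $L$.
\end{corollary}
\Proof
The group $H^{k}(X_{L})$ is torsion-free, so Lemma \ref{transfer} with $K=G$
and $K'=1$ shows that $p$ annihilates the torsion of $H^{k}(X_{L}/G)$. The
rank is the average over $\sigma\in G$ of the trace of $\sigma$ on
$H^{k}(X_{L};\Q)=\wedge^{k}H^{1}(X_{L};\Q)$, and this trace is the coefficient
of $x^{k}$ in $\det(1+x\sigma\mid L)$. For $\sigma=1$ it is $\binom nk$. For
$\sigma\ne1$ the determinants on $\Z$, $\Z G$ and $IG$ are
\[
1+x,\qquad 1-(-x)^{p},\qquad \frac{1-(-x)^{p}}{1+x}.
\]
By (\ref{local}) the determinant on $L$ is thus the value of $F_{L}(x)$ at
$\alpha=-1$, and the trace is $f_{k}-g_{k}$. Hence the rank is $\alpha_{k}$.

Now let $L$ and $M$ have the same type. By (\ref{local}) they become
isomorphic over $\Z_{(p)}$. Clearing denominators, we may regard $M$ as a
$G$-sublattice of $L$ of finite index $q$ prime to $p$. The group
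$K=(L/M)\rtimes G$ acts on $X_{M}$ by affine maps with quotient $X_{L}/G$, and
$[K:G]=q$. By Lemma \ref{transfer} the map $H^{k}(X_{L}/G)\to H^{k}(X_{M}/G)$
is injective on $p$-torsion. So $b_{k}(L)\le b_{k}(M)$, and equality follows
by symmetry.
\qed

\medskip

It remains to find the torsion for one lattice of each type. We do so by
splitting chain complexes into pieces of the following two kinds.

\begin{definition}
Let $j,m\ge0$. A \emph{block of weight $x^{j}y^{m}$} is a chain complex of
finitely generated $\Z G$-modules
\[
0\to B_{j+m}\to\cdots\to B_{j+1}\to B_{j}\to0
\]
such that $B_{j}$ is the trivial module $\Z$, the other $B_{i}$ are free, and
the homology vanishes below the top degree $j+m$. A complex of $\Z G$-modules
is \emph{induced} if it equals $\bigoplus_{\sigma\in G}\sigma D$ for some
subcomplex $D$ of abelian groups. We write $C\sim N(x,y)$ if $C$ is a direct
sum of an induced complex and finitely many blocks whose weights add up to the
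polynomial $N(x,y)$.
\end{definition}

For instance, the circle $X_{\Z}$ with one vertex and one edge has
$C_{*}(X_{\Z})\sim 1+x$.

\begin{lemma}\label{product}
If $C\sim N$ and $C'\sim N'$, then $C\otimes C'\sim NN'$.
\end{lemma}
\Proof
For any complex $E$ of $\Z G$-modules we have
$(\bigoplus_{\sigma}\sigma D)\otimes E=\bigoplus_{\sigma}\sigma(D\otimes E)$.
So a tensor product with an induced factor is induced, and clearly so is a
direct sum of induced complexes. The same formula shows that the tensor
product of a free $\Z G$-module and a lattice is free. Therefore the tensor
product of two blocks is $\Z$ in its bottom degree and free in all other
degrees. The terms and the homology of a block are free abelian, so by the
K\"unneth theorem the product has homology only in its top degree. It is thus
a block, and its weight is the product of the two weights.
\qed

\medskip

Let $q_{m}(x)$ be the sum of the powers $x^{i}$ with $i$ odd and
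$3\le i\le m$. In particular $q_{m}=0$ for $m\le 2$.

\begin{lemma}\label{torsion}
Let $X$ be a $G$-complex with torsion-free homology, and suppose that
$C_{*}(X)\sim\sum N_{j,m}x^{j}y^{m}$. Then the torsion subgroup of
$H^{k}(X/G)$ is $(\Z/p)^{b_{k}}$, where
\[
\sum_{k}b_{k}x^{k}=\sum_{j,m}N_{j,m}\,x^{j}q_{m}(x).
\]
\end{lemma}
\Proof
By the universal coefficient theorem, the torsion of $H^{k}(X/G)$ is
isomorphic to that of $H_{k-1}(C_{*}(X)_{G})$. We treat one summand of
$C_{*}(X)$ at a time. The coinvariants of the induced summand
$\bigoplus_{\sigma}\sigma D$ are isomorphic to $D$. As a complex of abelian
groups $D$ is a direct summand of $C_{*}(X)$, so it contributes no torsion.

Let $B$ be a block of weight $x^{j}y^{m}$. Shifting degrees, we may assume
$j=0$. The top group $H_{m}(B_{G})$ is a subgroup of $(B_{m})_{G}$ and so is
torsion-free. Let $i<m$. If $i\le1$, then $H_{i}(B_{G})=0$ because taking
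coinvariants is right exact. If $i\ge2$, then $H_{i}(B_{G})=H_{i-1}(G;\Z)$,
because $B_{m}\to\cdots\to B_{1}$ is the beginning of a free resolution of
$B_{0}=\Z$. This group is $\Z/p$ for $i$ even and zero for $i$ odd. So $B$
contributes one copy of $\Z/p$ to the cohomology in each odd degree $i+1$ with
$3\le i+1\le m$, and no other torsion.
\qed

\section{The module $IG$ of type $(1,0,0)$}

Identify $\Z G$ with $\Z^{p}\subset\R^{p}$, where $G$ permutes the basis
$e_{1},\dots,e_{p}$ cyclically. Since $p$ is prime, $G$ acts freely on the set
of nonempty proper subsets of $[p]=\{1,\dots,p\}$. Put
$\ell(z)=z_{1}+\cdots+z_{p}$, so that $IG=\{v\in\Z^{p}:\ell(v)=0\}$.

The space $\R^{p}$ is a cell complex whose cells are the cubes $v+[0,1]^{S}$,
with $v\in\Z^{p}$ and $S\subset[p]$. Let $Y$ be the subcomplex formed by the
cubes contained in the slab $0\le\ell\le p-1$, that is, those with
\[
\ell(v)\ge0\quad\text{and}\quad\ell(v)+|S|\le p-1 .
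\]
It is invariant under $G$ and under translation by $IG$. The quotient $Y/IG$
has one cell for each pair $(a,S)$ with $a\ge0$ and $a+|S|\le p-1$, where
$a=\ell(v)$. An element $\sigma\in G$ sends $(a,S)$ to $(a,\sigma S)$. Since
$S\neq[p]$, the cells of positive dimension are permuted freely, and $Y/IG$ is
a $G$-complex.

\begin{lemma}\label{stepped}
Projection along $\mathbf{1}=(1,\dots,1)$ onto the hyperplane $IG\otimes\R$
induces a $G$-homeomorphism $Y/IG\to X_{IG}$.
\end{lemma}
\Proof
A point $z$ lies in $Y$ exactly when the smallest cube containing it does,
that is, when $\sum\lfloor z_{i}\rfloor\ge0$ and
$\sum\lceil z_{i}\rceil\le p-1$. Fix $z\in\R^{p}$ and put
$h(\tau)=\sum\lfloor z_{i}+\tau\rfloor$. This is a nondecreasing,
right-continuous, integer-valued function on $\R$, unbounded above and below.
Its left limit at $\tau$ is $h(\tau^{-})=\sum\lceil z_{i}+\tau\rceil-p$. Hence
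\[
z+\tau\mathbf{1}\in Y\iff h(\tau^{-})<0\le h(\tau).
\]
Exactly one $\tau$ satisfies this condition, namely the least one with
$h(\tau)\ge0$. So the projection $Y\to IG\otimes\R$ is bijective. It commutes
with $G$ and with translation by $IG$. The induced map is a continuous
equivariant bijection from a compact space to a Hausdorff space, and therefore
a $G$-homeomorphism.
\qed

\begin{lemma}\label{IG}
With this cell structure, $C_{*}(X_{IG})\sim1+y+\cdots+y^{p-1}$.
\end{lemma}
\Proof
Write $\Lambda^{j}=\wedge^{j}\Z G$ and let $u$ be an indeterminate fixed by
$G$. Denote the cell $(a,\{i_{1},\dots,i_{j}\})$, oriented by
$e_{i_{1}},\dots,e_{i_{j}}$, by $u^{a}e_{i_{1}}\wedge\cdots\wedge e_{i_{j}}$.
Then, as $G$-modules,
\[
C_{j}(X_{IG})=\bigoplus_{a=0}^{p-1-j}u^{a}\Lambda^{j}
=\bigoplus_{a=0}^{p-1-j}(u-1)^{a}\Lambda^{j}\subset\Z[u]\otimes\Lambda^{j}.
\]
The two faces of $(a,S)$ perpendicular to $e_{i}$, for $i\in S$, are
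$(a+1,S\setminus\{i\})$ and $(a,S\setminus\{i\})$. The usual formula for the
boundary of a cube therefore reads $\partial=(u-1)\kappa$, where $\kappa$ is
the Koszul differential
\[
\kappa(e_{i_{1}}\wedge\cdots\wedge e_{i_{j}})=\sum_{c=1}^{j}(-1)^{c-1}
e_{i_{1}}\wedge\cdots\wedge\widehat{e_{i_{c}}}\wedge\cdots\wedge e_{i_{j}}.
\]
Thus $\partial$ maps $(u-1)^{a}\Lambda^{j}$ into $(u-1)^{a+1}\Lambda^{j-1}$,
preserving $m=a+j$. It follows that $C_{*}(X_{IG})$ is isomorphic to the
direct sum, over $0\le m\le p-1$, of the complexes
\[
0\to\Lambda^{m}\xrightarrow{\kappa}\cdots\xrightarrow{\kappa}\Lambda^{1}
\xrightarrow{\kappa}\Lambda^{0}=\Z\to0 .
\]
Such a complex is exact below degree $m$, since
$\kappa(e_{1}\wedge\omega)+e_{1}\wedge\kappa(\omega)=\omega$. For $0<j<p$ the
module $\Lambda^{j}$ is free, since $G$ permutes the $j$-element subsets of
$[p]$ freely. So the $m$-th summand is a block of weight $y^{m}$.
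\qed

\section{The module $\Z G$ of type $(0,1,0)$}

Triangulate the cube $[0,1]^{p}$ in the standard way, by cutting it along the
hyperplanes $z_{i}=z_{i'}$. This gives a cell structure on
$X_{\Z G}=\R^{p}/\Z^{p}$. An open $d$-cell corresponds to a sequence
$(S_{1},\dots,S_{d})$ of disjoint nonempty subsets of $[p]$. It consists of
the points whose coordinates take values $0<\tau_{1}<\cdots<\tau_{d}<1$ on
$S_{1},\dots,S_{d}$ respectively, and vanish elsewhere. An element
$\sigma\ne1$ preserves this cell only if it preserves each of the sets, so
only if the cell is the origin or the open diagonal. These two cells are fixed
pointwise, and hence $X_{\Z G}$ is a $G$-complex.

\begin{lemma}\label{ZG}
With this cell structure, $C_{*}(X_{\Z G})\sim1+xy^{p-1}$.
\end{lemma}
\Proof
Let $C=C_{*}(X_{\Z G})$. Setting the $i$-th coordinate equal to zero is a
retraction onto the subtorus $\{z_{i}=0\}$. It is cellular, as it does not
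increase the number of distinct nonzero coordinates. The resulting chain maps
$\pi_{1},\dots,\pi_{p}\colon C\to C$ are commuting idempotents, and
$\sigma\pi_{i}\sigma^{-1}=\pi_{\sigma(i)}$. Therefore
\[
C=\bigoplus_{S\subset[p]}C(S),\qquad
C(S)=\prod_{i\in S}(1-\pi_{i})\prod_{i\notin S}\pi_{i}\;C,
\]
and $\sigma C(S)=C(\sigma S)$. The summands with $S\ne\emptyset,[p]$ are
permuted freely, so their sum is induced. The summand $C(\emptyset)$ is the
chain complex of the origin, a block of weight $1$. Finally
\[
C([p])\cong C\Big/\sum_{i}\pi_{i}C=C_{*}(X_{\Z G},W),\qquad
W=\bigcup_{i}\{z_{i}=0\}.
\]
The cells outside $W$ have dimensions between $1$ and $p$. The only one of
dimension $1$ is the diagonal, and the others are permuted freely. The
homology is concentrated in degree $p$, because collapsing $W$ to a point
gives $[0,1]^{p}/\partial[0,1]^{p}\cong\Sph^{p}$. Hence $C([p])$ is a block of
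weight $xy^{p-1}$.
\qed

\section{The general case}

We now multiply the splittings together and compare the result with
$T_{L}(x)$.

\medskip

\noindent{\bf Proof of Theorem \ref{main}:}
By Corollary \ref{reduction} it suffices to show that $b_{k}(L)=\beta_{k}$ for
$L=IG^{r}\oplus\Z G^{s}\oplus\Z^{t}$. Give
$X_{L}=(X_{IG})^{r}\times(X_{\Z G})^{s}\times(X_{\Z})^{t}$ the product cell
structure. By Lemmas \ref{product}, \ref{IG} and \ref{ZG},
\[
C_{*}(X_{L})\sim N(x,y):=(1+y+\cdots+y^{p-1})^{r}(1+xy^{p-1})^{s}(1+x)^{t}.
\]
Writing $N=\sum N_{j,m}x^{j}y^{m}$, we obtain from Lemma \ref{torsion}
\begin{equation}\label{answer}
\sum_{k}b_{k}(L)x^{k}=\sum_{j,m}N_{j,m}\,x^{j}q_{m}(x).
\end{equation}
On the other hand $N(x,1)=p^{r}(1+x)^{s+t}$, $N(x,0)=(1+x)^{t}$ and
$N(x,\alpha x)=F_{L}(x)$, so that
\[
T_{L}(x)=\frac{x}{1-x^{2}}
\Big[x^{2}N(x,1)+(1-x^{2})N(x,0)-(1+\alpha x)N(x,\alpha x)\Big].
\]
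This expression is linear in $N$, so we can compute the contribution of each
monomial $x^{j}y^{m}$ to $\sum\beta_{k}x^{k}$ separately. The part of
$(1+\alpha x)(\alpha x)^{m}$ not involving $\alpha$ is $x^{m'}$, where $m'$ is
the even member of $\{m,m+1\}$. For $m=0$ the contribution vanishes, since
$x^{2}+(1-x^{2})-1=0$. For $m\ge1$ it is
\[
x^{j}\,\frac{x^{3}-x^{m'+1}}{1-x^{2}}=x^{j}q_{m}(x),
\]
since $m'-1$ is the largest odd integer not exceeding $m$. Thus
$\sum\beta_{k}x^{k}$ equals the right-hand side of (\ref{answer}), and
$b_{k}(L)=\beta_{k}$.
\qed

\medskip

\noindent{\bf Example:} For $s=t=0$, formula (\ref{answer}) says that there is
torsion only in odd degrees $k\ge3$, and that $\beta_{k}$ is then the number
of $r$-tuples in $\{0,\dots,p-1\}^{r}$ with sum at least $k$. This agrees with
\cite[Theorem 1.7]{DL}. For the singular Kummer surface $(\Sph^{1})^{4}/\pm1$
we have $N=(1+y)^{4}$, and the only torsion is $(\Z/2)^{5}$ in degree $3$.

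\medskip

\noindent{\bf Remark:} Formula (\ref{answer}) involves no cancellation:
$\beta_{k}$ is the sum of the nonnegative integers $N_{j,m}$ with $k-j$ odd
and $3\le k-j\le m$. Since $N$ has degree $(r+s)(p-1)$ in $y$, the cohomology
of $X_{L}/G$ is torsion-free if and only if $(r+s)(p-1)\le2$.

\begin{thebibliography}{99}

\bibitem{ACG} A.~Adem, F.~R.~Cohen and J.~M.~G\'omez, \emph{Stable splittings,
spaces of representations and almost commuting elements in Lie groups}, Math.
Proc. Cambridge Philos. Soc. \textbf{149} (2010), 455--490.

\bibitem{ADG} A.~Adem, A.~N.~Duman and J.~M.~G\'omez, \emph{Cohomology of
toroidal orbifold quotients}, J. Algebra \textbf{344} (2011), 114--136;
arXiv:1003.0435.

\bibitem{AGPP} A.~Adem, J.~Ge, J.~Pan and N.~Petrosyan, \emph{Compatible
actions and cohomology of crystallographic groups}, J. Algebra \textbf{320}
(2008), 341--353.

\bibitem{ABKS} Y.~An, M.~Baker, G.~Kuperberg and F.~Shokrieh, \emph{Canonical
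representatives for divisor classes on tropical curves and the Matrix-Tree
Theorem}, Forum Math. Sigma \textbf{2} (2014), e24.

\bibitem{ABFJ} P.~Arnoux, V.~Berth\'e, T.~Fernique and D.~Jamet,
\emph{Functional stepped surfaces, flips and generalized substitutions},
Theoret. Comput. Sci. \textbf{380} (2007), 251--265.

\bibitem{BJS} T.~Baird, L.~Jeffrey and P.~Selick, \emph{The space of commuting
$n$-tuples in $SU(2)$}, arXiv:0911.4953.

\bibitem{Bredon} G.~E.~Bredon, \emph{Introduction to Compact Transformation
Groups}, Academic Press, 1972.

\bibitem{CV} L.~S.~Charlap and A.~T.~Vasquez, \emph{Compact flat Riemannian
manifolds II: the cohomology of $\Z_{p}$-manifolds}, Amer. J. Math.
\textbf{87} (1965), 551--563.

\bibitem{CR} C.~W.~Curtis and I.~Reiner, \emph{Representation Theory of Finite
Groups and Associative Algebras}, Interscience, 1962.

\bibitem{DL} J.~F.~Davis and W.~L\"uck, \emph{The topological $K$-theory of
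certain crystallographic groups}, J. Noncommut. Geom. \textbf{7} (2013),
373--431; arXiv:1004.2660.

\bibitem{Illman} S.~Illman, \emph{Smooth equivariant triangulations of
$G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978),
199--220.

\bibitem{LL} M.~Langer and W.~L\"uck, \emph{Topological $K$-theory of the group
$C^{*}$-algebra of a semi-direct product $\Z^{n}\rtimes\Z/m$ for a free
conjugation action}, arXiv:1109.1440.

\bibitem{LMN} J.~Linde, C.~Moore and M.~G.~Nordahl, \emph{An $n$-dimensional
generalization of the rhombus tiling}, Discrete Math. Theor. Comput. Sci.
Proc. \textbf{AA} (2001), 23--42.

\bibitem{Menet} G.~Menet, \emph{Integral cohomology of quotients via toric
geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Article 3.

\bibitem{Swan} R.~G.~Swan, \emph{The homology of cyclic products}, Trans. Amer.
Math. Soc. \textbf{95} (1960), 27--68.

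\end{thebibliography}

\end{document}
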